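\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{url}

\newcommand\F{{\mathbf{F}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\supp{{\operatorname{supp}}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Singularity of random symmetric matrices]{A first moment argument for the singularity of random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose $M_n$ uniformly among the symmetric $n$ by $n$ matrices with entries $\pm1$. We give a short, self-contained proof of Nguyen's theorem that $M_n$ is singular with probability $O(n^{-C})$ for every $C$. In fact we obtain the bound $O(e^{-c\sqrt n})$. The proof computes the expected size of the kernel of $M_n$ modulo a large prime, and uses neither Littlewood-Offord theory nor decoupling.
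\end{abstract}

\maketitle

\section{Introduction}

How often is a matrix of random signs singular? For an $n$ by $n$ matrix with independent entries, the probability tends to zero by the work of Koml\'os \cite{K}. It is exponentially small by a theorem of Kahn, Koml\'os and Szemer\'edi \cite{KKSz}, and Tikhomirov \cite{T} showed that it equals $(1/2+o(1))^n$.

This note concerns the symmetric model. Let $M_n$ be the symmetric matrix whose entries on and above the diagonal are independent and uniform in $\{-1,1\}$, and put
$$q_n:=\P(\det M_n=0).$$
Costello, Tao and Vu \cite{CTV} proved that $q_n\le n^{-1/8+o(1)}$. Nguyen \cite{Ng} then developed an inverse Littlewood-Offord theory for quadratic forms, and deduced that $q_n=O(n^{-C})$ for every $C$. Stretched exponential bounds were found by Vershynin \cite{V}, by Ferber and Jain \cite{FJ}, and by Campos, Mattos, Morris and Morrison \cite{CMMM}. Campos, Jenssen, Michelen and Sahasrabudhe reached $\exp(-c\sqrt{n\log n})$ in \cite{CJMS1} and $e^{-cn}$ in \cite{CJMS2}. Among recent preprints, Liang, Yu and Yu \cite{LYY} give another proof of the exponential bound, and \cite{O} obtains the rate $(1/2+o(1))^n$.

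The simplest proof of Nguyen's theorem that we know of is the one in \cite{CJMS1}. It has three parts. A lemma quoted from \cite{CMMM}, which rests on rank reduction and decoupling, turns the problem into one about structured vectors. An inverse Littlewood-Offord theorem describes these vectors. A union bound, adapted to the dependence between the rows, then rules them out. The proof in \cite{LYY} also uses decoupling, and it takes as input an exponential corank bound for matrices with independent entries.

We give a proof that needs none of these tools.

\begin{theorem}[Main theorem]\label{theorem:main}
There is an absolute constant $c>0$ such that
$$q_n=O(e^{-c\sqrt n}).$$
In particular, $q_n=O(n^{-C})$ for each fixed $C>0$.
\end{theorem}

The bound itself is not new, and it is weaker than the best ones above; our contribution is the proof. For an integer matrix $A$ and a prime $p$, let $K_p(A)$ be the number of vectors in the kernel of $A$ over $\F_p$. Theorem \ref{theorem:main} follows from the next estimate by Markov's inequality.

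\begin{theorem}[Expected size of the kernel]\label{theorem:kernel}
There are absolute constants $c,\delta>0$ such that, uniformly over primes $11\le p\le e^{c\sqrt n}$,
$$\E K_p(M_n)=2+O(e^{-\delta n/4}).$$
\end{theorem}

The closest earlier work is a note of Ferber \cite{F}, from which we take the first moment strategy and the Fourier expansion of Section \ref{section:fourier}. He proved $\E K_p(M_n)\le 2+o(1)$ for $p$ of order $n^{1/2}/\log^{O(1)}n$, which gives $q_n\le n^{-1/2+o(1)}$. Ferber, Jain, Sah and Sawhney \cite{FJSS} remarked that his estimates do not seem to extend beyond a small power of $n$. Using inverse theorems and decoupling, they determined the distribution of the rank over $\F_p$ for $p\le\exp(cn^{1/4})$.

{\bf Notation.} Throughout, $p$ is an odd prime, and $n$ is larger than a suitable absolute constant. For $t\in\F_p$, let $\bar t$ be its integer representative in $(-p/2,p/2)$, and set
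$$\|t\|:=|\bar t|/p,\qquad \chi(t):=\exp(2\pi\sqrt{-1}\,\bar t/p).$$
We write $A_{I\times J}$ for the submatrix of $A$ with rows in $I$ and columns in $J$. We make no attempt to optimize the constants, and fix
$$L:=10^{15},\qquad \delta:=(3L)^{-4},\qquad c:=(\delta/200)^{1/2}.$$

\section{The approach}

To a pair of column vectors $u,v\in\F_p^n$ we attach a symmetric matrix and an {\it energy},
$$S=S(u,v):=uv^T+vu^T,\qquad Q(u,v):=\sum_{i,j=1}^n\|S_{ij}\|^2.$$
The energy controls the Fourier expansion of the first moment.

\begin{lemma}[Fourier bound]\label{lemma:fourier}
We have
$$\big|\E K_p(M_n)-(2-p^{-n})\big|\le p^{-n}\sum_{u\ne0,\,v\ne0}e^{-Q(u,v)}.$$
\end{lemma}

We do not estimate the right-hand side one vector $v$ at a time. Instead we compare it with the larger sum
$$Z:=p^{-n}\sum_{u,v\in\F_p^n}e^{-Q(u,v)/2}.$$
There are two steps. The first is to show that $Z$ is not too large. This is easy, because $Z$ is at most the expected kernel size of a sparser random matrix, and a crude rank estimate for that matrix is enough.

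\begin{lemma}[Crude bound]\label{lemma:crude}
We have $Z\le(n+1)\exp\big(40\log^2(np)\big)$.
\end{lemma}

The second step is to gain an exponential factor over $Z$. For pairs of energy above $\delta n$ the gain is automatic, since then $e^{-Q}\le e^{-\delta n/2}e^{-Q/2}$. For the other pairs we use the following count.

\begin{lemma}[Pairs of low energy are rare]\label{lemma:rare}
The number of pairs of nonzero vectors $u,v$ with $Q(u,v)\le\delta n$ is at most
$$2^np^{2n/3}+e^{-n}\,\#\{(u,v):Q(u,v)\le n\}.$$
\end{lemma}

To prove it we never describe the pairs of low energy. We only show that each of them, unless it has small support, yields exponentially many pairs of moderate energy under integer row operations.

Comparison with a sparser matrix is an idea of Kahn, Koml\'os and Szemer\'edi \cite{KKSz}, and the growth of level sets of a characteristic function goes back to Hal\'asz \cite{H}. The new point here is to apply both ideas to the whole sum over $(u,v)$. The energy of a pair behaves well under the action $S\mapsto gSg^T$ of integer matrices, and so the symmetry of $M_n$ causes no difficulty.

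The three lemmas are proved in Sections \ref{section:fourier}, \ref{section:crude} and \ref{section:rare}, and they are combined in Section \ref{section:completion}.

\section{Proof of Lemma \ref{lemma:fourier}}\label{section:fourier}

The indicator of $Av=0$ equals $p^{-n}\sum_u\chi(u^TAv)$. Hence every random $n$ by $n$ matrix $A$ satisfies
\begin{equation}\label{eqn:fourier}
\E K_p(A)=p^{-n}\sum_{u,v\in\F_p^n}\E\chi(u^TAv).
\end{equation}
Take $A=hM_n$ with $h=(p+1)/2$, which has the same kernel as $M_n$. The $2p^n-1$ pairs with $u=0$ or $v=0$ contribute exactly $2-p^{-n}$. For the other pairs, denote the entries of $M_n$ by $m_{ij}$ and write
$$u^TM_nv=\sum_{i<j}m_{ij}S_{ij}+\sum_i m_{ii}u_iv_i.$$
Since $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, for all $t\in\F_p$ we have
$$|\E\chi(hm_{ij}t)|=|\cos(\pi\bar t+\pi\bar t/p)|=\cos(\pi\|t\|)\le e^{-4\|t\|^2}.$$
By independence and the inequality $\|S_{ii}\|\le2\|u_iv_i\|$, it follows that
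$$|\E\chi(hu^TM_nv)|\le\exp\Big(-4\sum_{i<j}\|S_{ij}\|^2-4\sum_i\|u_iv_i\|^2\Big)\le e^{-Q(u,v)}.$$
This proves the lemma. \qed

\section{Proof of Lemma \ref{lemma:crude}}\label{section:crude}

Let $W$ be an $n$ by $n$ matrix with $n^2$ independent entries, each equal to $0$ with probability $79/80$ and to each of $\pm1$ with probability $1/160$. Put $N:=W+W^T$. Then $u^TNv=\sum_{i,j}W_{ij}S_{ij}$, and
$$\E\chi(W_{ij}t)=1-\frac{\sin^2(\pi\|t\|)}{40}\ge1-\frac{\|t\|^2}{4}\ge e^{-\|t\|^2/2}.$$
Thus $\E\chi(u^TNv)\ge e^{-Q(u,v)/2}$, and \eqref{eqn:fourier} gives
$$Z\le\E K_p(N).$$

We now bound the corank of $N$ over $\F_p$ by a standard argument (it appears, for instance, in \cite[Section 2]{O}). Suppose that the corank is $r$. Let $B$ index $n-r$ rows that form a basis of the row space, and let $R$ be the complement of $B$. By symmetry the columns indexed by $B$ span the column space. So $N_{B\times B}$ has the same rank as $N_{B\times\{1,\dots,n\}}$, and is invertible. As $N$ has rank $n-r$, the Schur complement vanishes:
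$$N_{R\times R}=N_{R\times B}\,(N_{B\times B})^{-1}N_{B\times R}.$$
(When $r=n$, the right-hand side is read as zero.)

Fix $R$ and condition on the entries outside $R\times R$. The identity above prescribes the $r(r+1)/2$ entries of $N_{R\times R}$ on and above the diagonal. These entries are independent, and each takes any given value in $\F_p$ with probability at most $79/80$. A union bound over $R$ gives
$$\P(N\text{ has corank }r)\le n^r(79/80)^{r(r+1)/2}\le n^re^{-r^2/160}.$$
Finally, since $rx-r^2/160\le40x^2$ for all real $x$,
$$Z\le\E K_p(N)\le\sum_{r=0}^n(np)^re^{-r^2/160}\le(n+1)\exp\big(40\log^2(np)\big).$$
This proves the lemma. \qed

\section{Proof of Lemma \ref{lemma:rare}}\label{section:rare}

At most $2^np^{2n/3}$ pairs satisfy $|\supp(u)\cup\supp(v)|\le n/3$. Let $\Omega$ be the set of pairs of nonzero vectors with
$$Q(u,v)\le\delta n\quad\text{and}\quad|\supp(u)\cup\supp(v)|>n/3.$$
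We must show that $|\Omega|\le e^{-n}\,\#\{(u,v):Q(u,v)\le n\}$. Put $m:=\lceil n/15\rceil$.

\medskip
\noindent{\bf Step 1: a column with many small nonzero entries.} Let $(u,v)\in\Omega$. The column space of $S=S(u,v)$ is the span of $u$ and $v$. Indeed, if $u,v$ are linearly independent, this follows from $Sx=(v^Tx)u+(u^Tx)v$. Otherwise $S$ is a nonzero multiple of $uu^T$, because $p$ is odd.

Hence there are at most two columns of $S$ whose span contains $u$ and $v$, and their supports cover $\supp(u)\cup\supp(v)$. One of them, say the $k$-th, has more than $n/6$ nonzero entries. Let $a_i:=\overline{S_{ik}}$.

As $Q(u,v)\le\delta n$, at most $36L^2\delta n\le n/100$ indices satisfy $|a_i|\ge p/(6L)$. So we can select $2m$ indices $i\ne k$ with $0<|a_i|<p/(6L)$. Divide them into two sets $I,J$ of size $m$, with the smaller values of $|a_i|$ in $I$. Then
\begin{equation}\label{eqn:order}
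0<|a_i|\le|a_j|<\frac{p}{6L}\qquad\text{for all }i\in I,\ j\in J.
\end{equation}
For each pair in $\Omega$ we fix one such triple $(k,I,J)$, and call it the {\it label} of the pair. There are at most $n3^n$ possible labels. Let $\sigma:I\to J$ be the increasing bijection; it depends only on the label.

\medskip
\noindent{\bf Step 2: row operations.} Given $d\in\{0,\dots,L-1\}^I$, let $g$ be the integer matrix acting by
$$(gx)_i=\begin{cases}x_i+3d_ix_{\sigma(i)}&\text{if }i\in I,\\ x_i&\text{otherwise.}\end{cases}$$
Since $I$ and $J$ are disjoint, $g$ is invertible over the integers: to invert it, replace $d$ by $-d$. Also, $g$ differs from the identity in at most one position in each row and each column. So its operator norm is at most $1+3(L-1)\le3L$.

Let $\bar S$ be the integer matrix with entries $\overline{S_{ij}}$. The matrix $S':=S(gu,gv)$ is congruent to $g\bar Sg^T$ modulo $p$, and $\bar t$ is the representative of $t$ of least absolute value. Therefore, in terms of the Hilbert-Schmidt norm,
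\begin{equation}\label{eqn:energy}
Q(gu,gv)\le p^{-2}\|g\bar Sg^T\|_{HS}^2\le(3L)^4p^{-2}\|\bar S\|_{HS}^2=(3L)^4Q(u,v)\le n.
\end{equation}

\medskip
\noindent{\bf Step 3: recovering the pair.} We claim that the map
$$(u,v,d)\mapsto(k,I,J,gu,gv)$$
is injective. The reason is the familiar ping-pong property of elementary matrices. Let $i\in I$. Since neither $k$ nor $\sigma(i)$ lies in $I$, we have
$$S'_{ik}\equiv a_i+3d_ia_{\sigma(i)},\qquad S'_{\sigma(i)k}\equiv a_{\sigma(i)}\pmod p.$$
By \eqref{eqn:order}, both right-hand sides lie in $(-p/2,p/2)$. These two integers can therefore be read off from the label and $(gu,gv)$. Their ratio is
$$3d_i+\frac{a_i}{a_{\sigma(i)}}\in[3d_i-1,\,3d_i+1],$$
which determines $d_i$. Thus we recover $d$, then $g$, and then $u$ and $v$, as claimed.

There are $L^m\ge10^n$ choices of $d$ for each pair in $\Omega$. So the claim and \eqref{eqn:energy} yield
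$$10^n|\Omega|\le n3^n\,\#\{(u,v):Q(u,v)\le n\}.$$
As $n(3/10)^n\le e^{-n}$ for large $n$, the lemma follows. \qed

\section{Proof of Theorem \ref{theorem:main} and Theorem \ref{theorem:kernel}}\label{section:completion}

\begin{proof}(of Theorem \ref{theorem:kernel})
Let $11\le p\le e^{c\sqrt n}$. Since $40c^2=\delta/5$, Lemma \ref{lemma:crude} gives $Z\le e^{\delta n/4}$ for large $n$.

Split the sum in Lemma \ref{lemma:fourier} according to whether $Q(u,v)>\delta n$. The pairs with $Q(u,v)>\delta n$ contribute at most $e^{-\delta n/2}Z$. For the others we use $e^{-Q}\le1$, Lemma \ref{lemma:rare}, and the bound
$$\#\{(u,v):Q(u,v)\le n\}\le e^{n/2}p^nZ,$$
which is immediate from the definition of $Z$. Altogether,
$$\big|\E K_p(M_n)-(2-p^{-n})\big|\le e^{-\delta n/2}Z+(2p^{-1/3})^n+e^{-n/2}Z\le3e^{-\delta n/4},$$
where we used $2\cdot11^{-1/3}<0.9$.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:main})
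By Bertrand's postulate there is a prime $p$ with $\frac12e^{c\sqrt n}\le p\le e^{c\sqrt n}$, and $p\ge11$ for large $n$. We always have $K_p(M_n)\ge1$. If $\det M_n=0$, then $M_n$ is singular modulo $p$, and so $K_p(M_n)\ge p$. By Theorem \ref{theorem:kernel},
$$q_n\le\frac{\E K_p(M_n)-1}{p-1}=\frac{1+o(1)}{p-1}=O(e^{-c\sqrt n}).$$
\end{proof}

\begin{remark}
Adding a fixed integer matrix to $M_n$ changes neither the absolute values of the terms in \eqref{eqn:fourier} nor the terms with $u=0$ or $v=0$. Both theorems therefore hold for $M_n+F$, uniformly over integer matrices $F$.
\end{remark}

\end{document}
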